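# Exact Low-Energy Theorem for the Inelastic Scattering, Condensation and Transmission of ⁴He Atoms at Superfluid ⁴He Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the amplitude for emitting a ripplon of small wave number $q$ when a ⁴He atom is reflected from, condenses into, or is evaporated from superfluid ⁴He. The result holds at any angle of incidence and for any number of intermediate excitations. Symmetry fixes the amplitude through relative order $q^{3/2}$ in terms of the elastic amplitudes, bulk properties and the surface tension $\sigma$. Each elastic line carries an energy-loss continuum of relative height $(\Delta k)^2/6\pi\sigma$, where $\Delta k$ is the normal momentum transfer. At normal incidence we obtain its corrections through first order in the energy loss, including two-ripplon and phonon emission. For a slab, the continuum follows from the reflection and transmission amplitudes $R$ and $T$ and their thickness derivatives, and gives a lower bound on $1-|R|^2-|T|^2$.

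---

The free surface of superfluid ⁴He has been probed by atomic reflection [1], by quantum evaporation [2], and by the transmission of atoms through suspended slabs [3]. Transmission has been proposed as a probe of the condensate [4], and evaporation as a means of detecting dark matter [5]. In each case one needs to know how much flux leaves the elastic channel, and where it goes.

Campbell, Krotscheck and Saarela [6] gave a microscopic answer for a slab. They found $|R|^2+|T|^2$ well below unity and traced the loss mainly to ripplons. Their self-energy allows decay into two excitations only. Later correlated-basis calculations treated impurity atoms and separated sticking from inelastic scattering [7], again with a truncated self-energy. The density functional [8] and Monte Carlo [9] calculations describe elastic processes alone.

We show here that the low-energy part of the ripplon loss can be found without any truncation. The ratio of inelastic to elastic intensity is then a parameter-free prediction, for a single surface as well as for a slab. The elastic amplitudes enter as input and are not calculated.

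Our method is that of Low's soft-photon theorem [10], which has been extended to the Goldstone modes of bulk media [11]. We also use the Bloch–Nordsieck summation [12], applied to adsorption on membranes in Ref. [13]. The leading factor $(\Delta k)^2$ is familiar from scattering by rough surfaces [14], and ripplon emission by atoms and phonons has been calculated in specific models [15]. To our knowledge, the theorem with mode conversion, its subleading terms and the slab formulas are new.

We set $\hbar=k_B=1$ and work at zero temperature. The liquid has number density $\rho$, chemical potential $\mu$ and sound velocity $c$. It fills $z<0$, where $z=0$ is the equimolar plane. An atom has energy $\epsilon=p^2/2m-\mu$, and a phonon or roton has the exact bulk dispersion $\epsilon(p;\mu)$.

A *leg* is an incoming or outgoing wave with energy $E$, parallel momentum $\mathbf K$ and signed normal momentum $k$. Its group velocity has parallel component $\mathbf w$ and normal component $v$. We define $n=-\partial\epsilon/\partial\mu$ at fixed $p$, so that $n=1$ for an atom. Let $S_{\beta\alpha}(E,\mathbf K)$ be the exact flux-normalized elastic amplitude from leg $\alpha$ to leg $\beta$. It includes all virtual processes and is not assumed to be unitary.

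Besides Galilean invariance, number conservation and time reversal, we make the usual assumptions of a low-energy theorem:

1. Ripplons and phonons are the only gapless modes.
2. The legs are stable, and those in the liquid are slower than sound. The energy is away from thresholds, so that $v\ne0$ and $S$ is smooth.
3. Apart from the propagation of the legs and of the gapless modes, the response to a slowly varying background has a gradient expansion.

Error estimates are understood up to factors of $\ln q$.

The gapless modes are described by the height $h(\mathbf r,t)$ and the velocity potential $\phi$, with $m\phi$ the condensate phase. Their Lagrangian is [16]

$$
\int_{z<h}d^3x\;\mathcal P\!\left(\mu-m\dot\phi-\tfrac m2|\nabla\phi|^2\right)-\sigma\int d^2r\,\sqrt{1+|\nabla h|^2},\tag{1}
$$

where $\mathcal P(\mu)$ is the pressure. At the equimolar plane there is no excess particle number and hence, by Galilean invariance, no excess inertia. The omitted terms are therefore of relative order $q^2$.

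The linearized equations are $\ddot\phi=c^2\nabla^2\phi$, together with $\dot h=\partial_z\phi$ and $m\rho\dot\phi=\sigma\nabla^2h$ at $z=0$. A wave of unit height is

$$
h=e^{i(\omega t-\mathbf q\cdot\mathbf r)},\qquad \phi=is\,e^{\kappa z}h,\qquad \kappa^2=q^2-\frac{\omega^2}{c^2},\qquad s=\frac{\omega}{\kappa}.\tag{2}
$$

The response of $h$ to an applied pressure is $\chi=1/F$, with $F=\sigma q^2-m\rho\omega^2/\kappa$. Its pole gives the ripplon frequency $\omega_q$ and the zero-point amplitude $u_q^2=1/|\partial_\omega F|$. Thus $\omega\sim q^{3/2}$ and $s\sim q^{1/2}$. The spectral density of the height is

$$
J(\omega)=\int\frac{d^2q}{(2\pi)^2}\,u_q^2\,\delta(\omega-\omega_q)=\frac{q}{2\pi\,\partial_qF}=\frac{1}{2\pi\sigma\,(3+s^2/c^2)}.\tag{3}
$$

Write the probability for $\alpha\to\beta$ with emission of one ripplon as $u_q^2|M_{\beta\alpha}|^2d^2q/(2\pi)^2$. A prime denotes the final values $E'=E-\omega$ and $\mathbf K'=\mathbf K-\mathbf q$. Our central result is

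$$
M_{\beta\alpha}=-i\left[\Gamma_\beta S_{\beta\alpha}-S'_{\beta\alpha}\Gamma_\alpha-is\,(\mathbf q\cdot\mathbf K)\,\partial_ES_{\beta\alpha}\right]+O(q^2),\tag{4}
$$

where for each leg

$$
\Gamma=k-\frac WD,\qquad W=i\omega k+s\,\mathbf q\cdot\mathbf K-mns\omega,\qquad D=\kappa v+i(\omega-\mathbf q\cdot\mathbf w).\tag{5}
$$

In Eq. (5) all leg quantities are evaluated at the midpoint $(E-\omega/2,\ \mathbf K-\mathbf q/2)$. For an atom $W=imsD$, so that $\Gamma=k-ims$. Equation (4) fixes the terms of order $1$, $q^{1/2}$, $q$ and $q^{3/2}$.

To derive it, place the ripplon mode in a weak coherent state before and after the collision. The term linear in the conjugate coherent amplitude is the emission amplitude. Hence $M$ is the first-order change of the elastic amplitude in the classical background (2). We treat the surface region, the legs and the virtual ripplons in turn.

The *surface region* contains the many-body problem, but we need not solve it. The local values of $h$, $\nabla h$, $\dot h=\partial_z\phi$, $\nabla_\parallel\phi$ and $\phi$ can all be produced from the flat ground state by exact symmetries. These are a translation, a rotation, a normal boost, a parallel boost and a phase rotation. The remaining local data are small:

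- The curvature and the shift $\delta\mu=-m\dot\phi$ are $O(q^2)$.
- The velocity gradients are $O(q^{5/2})$.
- The acceleration is $O(q^3)$.

The van der Waals tail $-C_3/z^3$ does not spoil this counting. Its change in the wave (2) is the rigid shift $-3C_3h/z^4$ multiplied by $\frac12(qz)^2K_2(qz)$. This factor differs from unity by at most $q^2z^2/4$, so the difference is $O(q^2/z^2)$ and is integrable along the leg. The tail inside the liquid has the same form.

Up to $O(q^2)$, then, the scattering state near the surface is a symmetry transform of a flat-surface state. Let $\psi_\ell$ be the wave on leg $\ell$, extrapolated to the surface. Define $b_\ell=\psi_\ell|_{z=h}$ for a phonon or roton, and $b_\ell=e^{-im\phi}\psi_\ell|_{z=h}$ for an atom. Evaluation at $z=h$ undoes the translation, the rotation and the normal boost. The phase factor and a Doppler shift undo the other two transformations. Therefore

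$$
b_\beta=\sum_\alpha\mathcal S_{\beta\alpha}\big(E-\mathbf K\cdot\nabla_\parallel\phi,\ \mathbf K\big)\,b_\alpha+O(q^2),\qquad \mathcal S_{\beta\alpha}=\left|\frac{v_\alpha}{v_\beta}\right|^{1/2}S_{\beta\alpha}.\tag{6}
$$

Here $E$ and $\mathbf K$ act as $i\partial_t$ and $-i\nabla_\parallel$. Their ordering matters only at $O(q^{5/2})$.

The *legs* in the liquid feel the ripplon down to a depth $1/q$, so their coupling is needed up to errors $O(q^3)$. Galilean invariance gives Landau's Hamiltonian [17],

$$
\epsilon(p)+\mathbf p\cdot\nabla\phi-n\,\delta\mu ,
$$

symmetrically ordered. The only other scalars larger than $q^3$ are $p_ip_j\partial_i\partial_j\phi$ and $\nabla^2\phi$, multiplied by functions of $p$. These are odd under time reversal, and they are absent when phases are chosen so that time reversal is complex conjugation.

In the background (2), the perturbation is $We^{\kappa z}h$. An elastic wave $Ae^{ikz}$ drives a wave proportional to $e^{(ik+\kappa)z}$ at $(E',\mathbf K')$, with amplitude

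$$
\frac{A\,\tilde W}{E'-\epsilon(\mathbf K',k-i\kappa)}=-iA\,\frac{\tilde W}{\tilde D}+O(q^2).
$$

The tilde denotes evaluation at the complex midpoint $(\mathbf K-\mathbf q/2,\ k-i\kappa/2)$. We add a free wave of amplitude $A'$ and the displacement term $h\,\partial_z\psi$. The component of $b$ at $(E',\mathbf K')$ is then

$$
A'+i\gamma A,\qquad \gamma=k-\tilde W/\tilde D.\tag{7}
$$

An atom has no driven wave, but its factor $e^{-im\phi}$ gives $\gamma=k-ims$, which is again Eq. (7).

No free wave comes in at the final energy, so $A'_\alpha=0$. Using $\nabla_\parallel\phi=s\mathbf q\,h$, Eq. (6) becomes

$$
A'_\beta+i\gamma_\beta\,\mathcal S_{\beta\alpha}A_\alpha=i\,\mathcal S'_{\beta\alpha}\gamma_\alpha A_\alpha-s(\mathbf q\cdot\mathbf K)\,\partial_E\mathcal S_{\beta\alpha}\,A_\alpha .
$$

The flux-normalized amplitude is $M=|v'_\beta/v_\alpha|^{1/2}A'_\beta/A_\alpha$. With $\hat\gamma=(v'/v)^{1/2}\gamma$, this gives

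$$
M=-i\left[\hat\gamma_\beta S-S'\hat\gamma_\alpha-is(\mathbf q\cdot\mathbf K)\left(\partial_ES-\tfrac12S\,\partial_E\ln\left|\frac{v_\beta}{v_\alpha}\right|\right)\right]+O(q^2).\tag{8}
$$

It remains to express $\hat\gamma$ at the real midpoint. Let $\delta=(\omega-\mathbf q\cdot\mathbf w)/v$ be the difference between the initial and final normal momenta on the leg, and let $v_k=\partial v/\partial k$. Then $D=v(\kappa+i\delta)$, and the complex midpoint is displaced from the real one by $-iD/2v$ along $z$. To the required order,

$$
\tilde W=W+\frac{\omega D}{2v},\qquad
\frac{\tilde D}{D}=1-\frac{i\kappa v_k+\mathbf q\cdot\nabla_Kv}{2v},\qquad
\left(\frac{v'}{v}\right)^{1/2}=1-\frac{\delta\,v_k+\mathbf q\cdot\nabla_Kv}{2v}.
$$

Collecting terms, and then inserting $\delta$ and $W$,

$$
\begin{aligned}
\hat\gamma-\Gamma&=\frac\delta2-\frac{\omega}{2v}-\frac{k}{2v}\left(\delta\,v_k+\mathbf q\cdot\nabla_Kv\right)-\frac{iWv_k}{2v^2}+O(q^2)\\
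&=\frac{\mathbf q}{2v}\cdot\left[\frac{kv_k}{v}\,\mathbf w-\mathbf w-k\nabla_Kv\right]-\frac{is\,(\mathbf q\cdot\mathbf K)\,v_k}{2v^2}+O(q^2).
\end{aligned}\tag{9}
$$

Isotropy gives $v\mathbf K=k\mathbf w$. Differentiating this with respect to $k$ gives $v_k\mathbf K=\mathbf w+k\nabla_Kv$, so the square bracket vanishes. Since $v_k/v^2=\partial_E\ln|v|$, the last term of Eq. (9) cancels the logarithm in Eq. (8). What is left is Eq. (4).

The *virtual ripplons* do not change this result. Those with wave numbers much larger than $q$ see a smooth background. They renormalize local quantities, and we have included them by using the exact $\epsilon$, $\sigma$ and $S$.

Those with wave numbers of order $q$ have mean-square height $\int J\,d\omega=O(q^{3/2})$, which could matter. To leading order, however, the colliding particle acts on them as a prescribed linear source. They then exponentiate into a factor common to $M$ and $S$ [12], which is already contained in the exact $S$. Recoil, a nonlinear coupling or a hydrodynamic vertex costs at least one more power of $q$, leaving $O(q^{5/2})$. Virtual phonons of wave number $q$ have mean-square height $O(q^2)$. This completes the derivation.

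As a check, consider a particle that sees only a potential step attached to the surface. Let its normal momenta have magnitudes $k$ outside and $p$ inside, so that $S=2\sqrt{kp}/(k+p)$. First-order perturbation theory in the displacement of the step gives

$$
M=-\frac{2i\,(k^2-p^2)\sqrt{kp'}}{(k+p)(k'+p')}.
$$

Both this expression and Eq. (4) expand about the midpoint to

$$
-i(k-p)S\left[1+\tfrac14(m\omega-\mathbf q\cdot\mathbf K)(k^{-2}-p^{-2})\right]+O(q^2).
$$

In Eq. (4) the phase and Doppler terms cancel for this particle, as they must, since it does not feel the flow.

We now turn to the energy-loss spectrum $L_{\beta\alpha}(\omega)$, the probability per unit energy of emerging on leg $\beta$ with energy $E-\omega$. Write $P=|S_{\beta\alpha}|^2$, and $\Delta X=X_\beta-X_\alpha$ for any leg quantity $X$. At any angle, Eqs. (3) and (4) give

$$
L_{\beta\alpha}(0^+)=gP,\qquad g=\frac{(\Delta k)^2}{6\pi\sigma}.\tag{10}
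$$

A rigid displacement multiplies $S$ by $e^{-i\Delta k\,h}$ to all orders in $h$. The leading amplitude for $N$ ripplons is therefore $S\prod_j(-i\Delta k\,u_{q_j})$. Convolving $N$ flat spectra and dividing by $N!$ gives

$$
L^{(N)}_{\beta\alpha}(\omega)\simeq P\,\frac{g^N\omega^{N-1}}{N!\,(N-1)!}.\tag{11}
$$

The term $N=2$ has three excitations in the final state. It lies outside a two-excitation theory, yet it enters at first order in $\omega$.

At normal incidence we can give the complete spectrum to that order. The midpoint has parallel momentum $-\mathbf q/2$ and $\mathbf w=-v\mathbf q/2k$. In $W/D$ these multiply $k$ and $v$ by the same factor $1+O(q)$, which drops out up to $O(q^2)$. Thus

$$
\Gamma=\frac{kv+mns^2}{v+is}+O(q^2).\tag{12}
$$

It follows that $\Delta\Gamma=\Delta k-isX+s^2Y+\dots$, where

$$
X=\Delta\!\left(\frac kv\right),\qquad Y=\Delta\!\left(\frac{mn}{v}-\frac{k}{v^2}\right).
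$$

The $s^3$ term is imaginary and does not contribute to $|M|^2$ at this order. Denoting values at $E-\omega/2$ by a bar,

$$
|M|^2=\bar P\,(\Delta\bar k)^2+s^2P\,(X^2+2Y\Delta k)+\tfrac12\omega\,(k_\beta^2-k_\alpha^2)\,\partial_EP+O(q^2).\tag{13}
$$

Emission of a soft phonon also enters at order $\omega$. For $q<\omega/c$, put $\kappa=\pm iQ$ with $Q=x\omega/c$ and $0<x<1$. The height has spectral weight $\mathrm{Im}\chi/\pi\simeq Q/\pi m\rho\omega^2$, and the mode is the standing wave $\phi=\dot h\sin(Qz)/Q$. This is the average of the waves (2) with the two signs of $\kappa$. To leading order its emission factor is therefore the average of Eq. (12) over $s=\pm ic/x$:

$$
G(x)=\frac{v\,(mnc^2-kvx^2)}{c^2-v^2x^2}.
$$

For an atom, $G=k$. We multiply Eq. (13) by $J$, expand the barred quantities about $E$, and add the two-ripplon and phonon terms:

$$
\begin{aligned}
L_{\beta\alpha}(\omega)={}&gP+\frac{P}{6\pi\sigma}\left(\frac{\sigma\omega}{m\rho}\right)^{2/3}\left[X^2+2Y\Delta k-\frac{(\Delta k)^2}{3c^2}\right]\\
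&+\omega\left\{\frac{\Delta k}{6\pi\sigma}\left[k_\alpha\,\partial_EP-P\,\Delta\!\left(\frac1v\right)\right]+\frac{g^2P}{2}+\frac{P}{2\pi^2m\rho c^3}\int_0^1x^2(\Delta G)^2dx\right\}+O(\omega^{4/3}).
\end{aligned}\tag{14}
$$

There is no $\omega^{1/3}$ term, and no scattering phase appears. Through order $\omega^{2/3}$, the ratio $L/P$ depends on the surface only through $\sigma$.

The effect is large. Take $\sigma\approx0.27\ \mathrm{K\,Å^{-2}}$, $E=11$ K and normal incidence. The atom has wave number $0.795\ \mathrm{Å^{-1}}$. The phonon and the $R^-$ and $R^+$ rotons have approximately $0.62$, $1.62$ and $2.16\ \mathrm{Å^{-1}}$ [18].

| Process | $\lvert\Delta k\rvert$ (Å⁻¹) | $g$ (K⁻¹) |
|---|---|---|
| atom → atom | 1.59 | 0.50 |
| atom ↔ phonon | 0.18 | 0.006 |
| atom ↔ $R^+$ | 1.37 | 0.37 |
| atom ↔ $R^-$ | 2.42 | 1.1 |

The $R^-$ value is the largest because its momentum is opposite to its velocity. At $\omega=0.5$ K, $q$ is only $0.12\ \mathrm{Å^{-1}}$. The leading term then estimates that, for every five atoms evaporated elastically by $R^+$ rotons, about one more emerges with an energy deficit below 0.5 K. For phonon evaporation the plateau is about sixty times lower.

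Conservation of probability requires, for any $\Lambda$,

$$
1-\sum_\beta P_{\beta\alpha}\ \ge\ \sum_\beta\int_0^\Lambda L_{\beta\alpha}(\omega)\,d\omega .\tag{15}
$$

The exact elastic matrix therefore cannot conserve flux if any process with $\Delta k\ne0$ occurs. For example, density functional theory at 11 K assigns a probability $0.68$ to condensation into $R^+$ and the remainder to phonons [8]. By Eq. (10), that value implies a further inelastic probability of $0.25$ per kelvin of energy loss, for which a unitary elastic theory leaves no room.

We next consider the slab of Ref. [6] at normal incidence. Its thickness $d$ is large compared with the surface width, $k$ is now the wave number of the incident atom, and $R$ and $T$ are referred to the midplane. Let $\tau$ be the longer of the dwell time and the free flight time $md/k$. Two regimes can be treated.

The *adiabatic regime* is $\omega\tau\ll1$, with $qd$ arbitrary. The slab has a bending mode, in which the two faces move together, and a thickness mode, in which they move oppositely. For incompressible flow their inverse response functions are

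$$
F_b=2\sigma q^2-\frac{2m\rho\omega^2}{q}\tanh\frac{qd}{2},\qquad F_t=2\sigma q^2-\frac{2m\rho\omega^2}{q}\coth\frac{qd}{2}.
$$

The formula $J=q/2\pi\partial_qF$ gives

$$
J_b=\frac{1}{4\pi\sigma(3-y_b)},\qquad J_t=\frac{1}{4\pi\sigma(3+y_t)},
$$

where $y=qd/\sinh qd$ is evaluated for each mode at frequency $\omega$.

During the collision the atom sees a static, locally flat slab. A bending displacement $h$ multiplies $R$ by $e^{2ikh}$ and leaves $T$ unchanged. A thickness displacement changes $d$ by $2h$. The effects of the flow are smaller by $\omega\tau$. So is that of the condensate phase, which is $O(m\omega dh)$ in the bending mode, and which in the thickness mode is equal on the two faces and cancels between the incoming and outgoing atom.

To leading order in $\omega\tau$, the total loss spectrum is therefore

$$
L(\omega)=\frac1{\pi\sigma}\left[\frac{k^2|R|^2}{3-y_b}+\frac{|\partial_dR|^2+|\partial_dT|^2}{3+y_t}\right].\tag{16}
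$$

Here $R$ and $T$ are the exact amplitudes, with every multi-excitation process included. Since $0<y<1$, any interval of width $\Lambda$ in this regime gives, to the same accuracy,

$$
1-|R|^2-|T|^2\ \ge\ \frac{\Lambda}{\pi\sigma}\left[\frac{k^2|R|^2}{3}+\frac{|\partial_dR|^2+|\partial_dT|^2}{4}\right].\tag{17}
$$

Elastic flux could thus be conserved only if transmission were complete, with a phase stationary in the thickness. The loss found in Ref. [6] is required by symmetry and survives the inclusion of all further channels.

The van der Waals attraction between the faces destabilizes the thickness mode at very long wavelengths [19]. For the slab of Ref. [6], this restricts the thickness terms to $\omega\gtrsim10^{-3}$ K.

The *independent-surface regime* is $qd\gg1$, with $\omega\tau$ arbitrary. We take $d$ large and assume that the excitations crossing the slab are stable. Let $a_1$ and $a_2$ be the vectors of elastic amplitudes incident on the front and back faces, obtained by summing internal reflections with the single-surface $S$.

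A ripplon emitted at face $j$ produces the outgoing vector $Ma_j$. By reciprocity and mirror symmetry, that vector leaves as a reflected atom with amplitude $a_j'^{\,\mathsf T}Ma_j$. It leaves as a transmitted atom with amplitude $a_{3-j}'^{\,\mathsf T}Ma_j$. Ripplons on different faces are distinct final states, so the one-ripplon spectra are

$$
L_R=J\sum_{j=1,2}\big|a_j'^{\,\mathsf T}Ma_j\big|^2,\qquad L_T=J\sum_{j=1,2}\big|a_{3-j}'^{\,\mathsf T}Ma_j\big|^2 .\tag{18}
$$

This separates the contributions of the two faces, whose superposition made the comparison with a single surface ambiguous in Ref. [6].

Suppose transmission is a single pass of one excitation whose momentum along the beam is $p$. Then $T\propto e^{i(p-k)d}$. Where the two regimes overlap, Eqs. (16) and (18) agree and give

$$
\frac{L_T}{|T|^2}=\frac{(p-k)^2}{3\pi\sigma}.\tag{19}
$$

At 11 K this ratio is about $0.73\ \mathrm{K^{-1}}$ for $R^+$ rotons and $0.01\ \mathrm{K^{-1}}$ for phonons. A process that accumulates no phase inside the slab, as one would expect of condensate-mediated transmission [4], gives $0.25\ \mathrm{K^{-1}}$ by Eq. (16). The line shape therefore distinguishes these mechanisms.

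In conclusion, the emission of long-wavelength ripplons in reflection, condensation, evaporation and transmission is fixed by the elastic amplitudes and measurable properties of the liquid. In this range, Eqs. (4), (14) and (16) replace the two-excitation approximation by relations valid to all orders in the interaction. Any microscopic calculation of the inelastic channels must reproduce them.

Two limitations remain. The derivation rests on the three assumptions stated above and is an asymptotic expansion, so the numbers quoted at finite energy loss are estimates. It also does not determine $R$ and $T$ themselves, or the loss to short-wavelength ripplons, which governs the total sticking probability of a slab. Those quantities still require a microscopic calculation.
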